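# Shrinking self-focusing cores: sharp concentration, exact multiplicity and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Schrödinger equation in a defocusing medium with $k$ shrinking focusing cores. We find the exact range of $q$ for which solutions concentrate in $L^q$. This settles the question of Ackermann and Szulkin on the planar Kerr model: $L^2$-concentration holds for all positive solutions and can fail for sign-changing ones. For spherical cores we prove that there are exactly $2^k-1$ positive solutions, in every dimension and domain and for every subcritical power, and we identify their limits. Finally, in dimensions $N\le5$ all positive solutions for small step cores are orbitally unstable when $p\ge 2+4/(N+2)$. This exponent is sharp.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a domain and let $2<p<2^*$. Let $0\le V\in L^\infty(\Omega)$, with $V\ge\omega^2>0$ outside a bounded set. Consider

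$$-\Delta u+V_nu=Q_n|u|^{p-2}u,\qquad u\in H^1_0(\Omega).\tag{1}$$

Fix distinct points $x_1,\dots,x_k\in\Omega$, and fix $R>0$ such that the balls $\overline B_{4R}(x_j)$ are disjoint and lie in $\Omega$. Put $\Omega_r=\Omega\setminus\bigcup_j\overline B_r(x_j)$. As in Ackermann and Szulkin [1], we assume:

**(H)** $V_n$ and $Q_n$ are bounded in $L^\infty$. For each $r>0$ there is $\delta>0$ such that $V_n=V$ and $Q_n\le-\delta$ in $\Omega_r$ for all large $n$.

We say that $(u_n)$ *concentrates in $L^q$* if $\|u_n\|_{L^q(\Omega_r)}/\|u_n\|_{L^q(\Omega)}\to0$ for every $r>0$. Throughout,

$$a=\frac2{p-2}.$$

The condition $p<2^*$ reads $2a+2>N$.

The main example is that of *step cores*. Fix $\kappa_j>0$ and nonempty bounded open sets $D_j$ of class $C^1$. For $\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)\to0$, with no relation between the $\varepsilon_j>0$, consider

$$-\Delta u+Vu=Q_\varepsilon|u|^{p-2}u,\quad u\in H_0^1(\Omega),\qquad Q_\varepsilon=\begin{cases}\kappa_j&\text{in }x_j+\varepsilon_jD_j,\\-1&\text{elsewhere.}\end{cases}\tag{2}$$

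The rescaling $u^{(j)}(y)=\varepsilon_j^au(x_j+\varepsilon_jy)$ leads to

$$-\Delta U=PU^{p-1}\ \text{ in }\mathbb R^N,\qquad P=\kappa1_D-1_{\mathbb R^N\setminus D},\tag{3}$$

with $(D,\kappa)=(D_j,\kappa_j)$. A bounded positive solution of (3) is called a *profile*.

### Previous results

Ackermann and Szulkin [1] proved concentration in $H^1$, and in $L^q$ for $q\ge1$ with $q>N/a$. They included $q=N/a$ when $a\le N-2$ and $\delta$ is independent of $r$. They left open the physically relevant case $N=2$, $p=4$, $q=2$.

For $N\ge3$, Fang and Wang [8] showed that rescaled least-energy solutions converge to a profile when the core is a ball, and they constructed localized solutions for several cores. Clapp, Hernández-Santamaría and Saldaña [4] treated general shapes and least-energy nodal solutions.

Also for $N\ge3$, Clapp, Morales-Encinos, Saldaña and Soares [5] obtained sharp decay rates of profiles. For $p$ close to $2$ they proved nondegeneracy, and uniqueness of the least-energy profile. They asked whether uniqueness then holds among all positive solutions.

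For fixed cores and strong defocusing, *at least* $2^k-1$ positive solutions are known to exist [2, 9]. To my knowledge, neither the exact number of positive solutions of (2) nor their stability had been determined.

### New results

**Theorem 1 (sharp concentration).** Assume (H) with $k=1$, let $u_n$ be nontrivial solutions of (1), and put

$$q_*=\frac{N}{\max\{a,N-2\}}.$$

1. $(u_n)$ concentrates in $L^q$ for $q_*<q\le\infty$.
2. It concentrates in $L^{q_*}$ if $u_n>0$, or if $N=1$, or if $a\le N-2$.
3. If $N\ge2$ and $a>N-2$, there are $Q_n$ satisfying (H), with $\Omega=\mathbb R^N$ and $V_n=1$, and sign-changing solutions that do not concentrate in $L^{q_*}$.
4. For $0<q<q_*$, no sequence of positive solutions of (2) concentrates in $L^q$ as $\varepsilon\to0$.

For $N=2$, $p=4$ we have $q_*=2$, so parts 2 and 3 answer the question in [1]. For $N\ge4$, all solutions concentrate in $L^2$, whatever $p$ is.

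**Theorem 2 (universal far field).** Assume (H), $a>N-2$, and $Q_n\to-1$ a.e. Put $\ell=(a(a+2-N))^{a/2}$. Every sequence of positive solutions of (1) has a subsequence converging in $C^1_{\rm loc}(\Omega\setminus\{x_1,\dots,x_k\})$ to $w_S$, for some nonempty $S\subset\{1,\dots,k\}$. Here $w_S$ is the unique nonnegative solution of

$$-\Delta w+Vw+w^{p-1}=0\ \text{ in }\Omega\setminus\{x_j\}_{j\in S},\qquad w|_{\partial\Omega}=0,\qquad\lim_{x\to x_j}|x-x_j|^aw=\ell\quad(j\in S).$$

The boundary condition means that $w$ belongs to $H^1_0(\Omega)$ after being cut off near its singularities. For $k=1$ the whole sequence converges, and the limit does not depend on the core.

**Theorem 3 (classification).** There is $C$ such that the following holds for (2) whenever $\max_j\varepsilon_j$ is small.

1. Every positive solution has a *type*. This is a nonempty set $S$ such that $C^{-1}\le\varepsilon_j^a\sup_{B_R(x_j)}u\le C$ for $j\in S$, while $\sup_{B_R(x_j)}u\le C$ for $j\notin S$. For $j\in S$, $u^{(j)}$ converges along subsequences to a profile in $C^1_{\rm loc}$ as $\varepsilon\to0$.
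2. Every nonempty $S$ is the type of some positive solution.
3. Suppose that all $D_j$ are balls, or that $2<p<p_0$, where $p_0>2$ depends only on the $D_j$ and $\kappa_j$. Then each core has exactly one profile, and **(2) has exactly $2^k-1$ positive solutions**. All of them are nondegenerate.

Part 3 also answers the uniqueness question of [5]. Some hypothesis is needed there, because profiles need not be unique for an annulus and $p$ near $2^*$ [5].

Now take $\Omega=\mathbb R^N$. Solutions of (2) are equilibria of

$$i\psi_t=-\Delta\psi+V\psi-Q_\varepsilon|\psi|^{p-2}\psi.$$

This equation is locally well posed in $H^1$ and conserves mass and energy [3, Chapter 4]. We call $u$ *stable* if solutions starting $H^1$-close to $u$ stay close to $\{e^{i\theta}u\}$ for all $t\ge0$. We call it *unstable* if it is not stable and the linearized flow has a positive eigenvalue.

**Theorem 4 (dynamics).** Let $\Omega=\mathbb R^N$ and $p_*=2+\frac4{N+2}$.

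1. For small $\varepsilon$, every positive solution of (2) with $|S|\ge2$ is unstable.
2. Let $N\le5$ and $p\ge p_*$, or $N=6$ and $p>p_*$. For small $\varepsilon$, every positive solution is unstable.
3. Let $p<p_*$, or let $N\ge7$ and $p<2+4/N$. Take $k=1$ and $D_1=B_1$. If $\kappa_1$ is small, the positive solution is stable for all sufficiently small $\varepsilon$.

In a homogeneous focusing medium the stability threshold is $2+4/N$, so a small core lowers it. In particular, the Kerr waves ($p=4$) are unstable even for $N=1$. The exponent $p_*$ was found for autonomous double-power equations by Fukaya and Hayashi [10], where it likewise marks the divergence of $\int|y|^2U^2$.

**Corollary 5 (planar Kerr model).** Let $\Omega=\mathbb R^2$, $p=4$, and let the cores be small discs. There are exactly $2^k-1$ positive solutions $u_S$, and all are unstable. As $\varepsilon\to0$, $u_S\to w_S$ away from the points $x_j$, and

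$$\int u_S^2=(2\pi+o(1))\sum_{j\in S}\log\frac1{\varepsilon_j}.$$

## 2. Preliminaries

Solutions are bounded and belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$. Locally bounded families of solutions are precompact in $C^1_{\rm loc}$, and we pass to subsequences without comment. Maximum principles in $\Omega$ are used in weak form, so $\partial\Omega$ needs no regularity. The formula $\|u\|^2=\int(|\nabla u|^2+Vu^2)$ defines an equivalent norm on $H^1_0(\Omega)$.

We use the classical Keller–Osserman estimate:

$$w\ge0,\quad \Delta w\ge\delta w^{p-1}\text{ in }B_r(x)\quad\Longrightarrow\quad w(x)\le C\delta^{-a/2}r^{-a}.\tag{4}$$

Let $u_n\neq0$ solve (1), and let $m_n(r)$ be the maximum of $|u_n|$ on $\bigcup_j\partial B_r(x_j)$. For fixed $r\le R$ and large $n$, (4) and the maximum principle give, as in [1],

$$m_n(r)\le C_r,\qquad |u_n|\le Cm_n(r)e^{-\omega|x|}\quad\text{in }\Omega_r.\tag{5}$$

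Moreover $\|u_n\|_\infty\to\infty$. Otherwise testing (1) with $u_n$ gives $\|u_n\|^2\le C\int_{\Omega\setminus\Omega_r}u_n^2$ for large $n$, with $C$ independent of $r$. For small $r$ this contradicts the Hölder and Sobolev inequalities.

Suppose $A_n=\max_{\overline B_R(x_j)}|u_n|\to\infty$. By (5) the maximum is attained at points $\xi_n\to x_j$. Put $\rho_n=A_n^{-1/a}$. The gradient estimate at scale $\rho_n$ gives

$$|u_n|\ge A_n/2\quad\text{in }B_{c\rho_n}(\xi_n).\tag{6}$$

**Lemma 6.** Let $b\ge a$, $b>N-2$ and $K>0$. There is $c_0>0$ with the following property. Suppose $u>0$ satisfies $\Delta u\le c_0|x|^{-2}u+Ku^{p-1}$ for $r\le|x|\le r'$, and $u\ge t$ on $|x|=r$, where $0<t\le c_0r^{-a}$. Then $u\ge tr^b(|x|^{-b}-r'^{-b})$ in this annulus.

*Proof.* Call the right side $w$. Then $0\le w\le tr^b|x|^{-b}\le c_0|x|^{-a}$ and $\Delta w\ge b(b+2-N)|x|^{-2}w$. So $w$ is a subsolution if $c_0+Kc_0^{p-2}\le b(b+2-N)$, and the comparison principle applies. ∎

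The lemma applies to (1) when $r'$ is small. If $a>N-2$ and $u_n>0$, it upgrades (6) to

$$u_n(x)\ge c(\rho_n+|x-\xi_n|)^{-a}\quad\text{in a fixed neighbourhood of }x_j.\tag{7}$$

## 3. Arbitrary cores

### Proof of Theorem 1, parts 1 and 2

Let $x_1=0$. By (5), $\|u_n\|_{L^q(\Omega_r)}\le Cm_n(r)\le C$. This settles $q=\infty$, so let $q<\infty$.

*Case $a>N-2$.* It suffices to show $\|u_n\|_q\to\infty$. For $q>N/a$, (6) gives $\int|u_n|^q\ge c\rho_n^{N-aq}\to\infty$. For positive solutions, (7) gives $\int u_n^{N/a}\ge c\log(1/\rho_n)\to\infty$.

For $N=1$ and arbitrary sign, put $e=1+|u_n|^p+u_n'^2$. The equation gives $|e'|\le Ce^{1+1/(ap)}$. Hence $\sigma=e^{-1/(ap)}$ is uniformly Lipschitz, and $\sigma(\xi_n)\le\rho_n$.

Take $x=\xi_n+4^i\rho_n$, $i\ge0$, with $4^i\rho_n$ below a small fixed constant. Then $\sigma(x)\le C4^i\rho_n\le\frac12$. The function $v(y)=\sigma(x)^au_n(x+\sigma(x)y)$ is uniformly bounded in $W^{2,\infty}(-c,c)$, and $|v(0)|^p+v'(0)^2\ge\frac12$. Therefore

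$$\int_{|t-x|<c\sigma(x)}|u_n|^{1/a}\,dt=\int_{-c}^c|v|^{1/a}\ge c'>0.$$

For small $c$ these intervals are disjoint, and their number tends to infinity.

*Case $a\le N-2$.* Let $q\ge N/(N-2)$ and fix $s<r\le R$. For large $n$, $|u_n|$ is subharmonic in $\Omega_{s/2}$. Comparison with $|x|^{2-N}$ gives $m_n(s)\ge(r/s)^{N-2}m_n(r)$. By the mean value inequality,

$$\int_{s/2<|x|<2s}|u_n|^q\ge cs^Nm_n(s)^q\ge cr^Nm_n(r)^q.$$

Summing over $s=4^{-i}r$, $1\le i\le I$, gives $\|u_n\|_q^q\ge c_rI\,\|u_n\|_{L^q(\Omega_r)}^q$ for large $n$. Since $I$ is arbitrary, $(u_n)$ concentrates. ∎

### Proof of Theorem 1, part 3

We combine a large multipole, which is invisible from far away, with a fixed monopole.

Let $G$ and $\Gamma$ be the fundamental solutions of $-\Delta+1$ and $-\Delta$. Since $a>N-2$, we have $G\in L^{N/a}\cap L^{p-1}$. The standard asymptotics of $G$ at $0$ and $\infty$ give $G*G^{p-1}\le CG$.

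Let $\eta_\theta\ge0$ be a radial mollifier supported in $\overline B_\theta$. Fix an integer $m>2(a+2-N)$, and put

$$y_i=(i+1)e_1,\qquad h=\sum_{i=0}^m(-1)^i\binom mi\eta_\theta(\cdot-y_i).$$

Because $N\ge2$, $\Gamma$ tends to $+\infty$ at $0$. So we can fix $\theta<1/4$ such that $(-1)^i\,\Gamma*h>0$ on $\overline B_\theta(y_i)$ for each $i$. For $\gamma>0$ and $\rho\to0$, set

$$f_\rho=\rho^{-a-2}h(x/\rho)+\gamma\eta_{\theta\rho}(x-\rho y_0),\qquad\Phi_\rho=G*f_\rho.$$

All moments of $h$ of order less than $m$ vanish. By Taylor's formula, the contribution of $h$ to $\Phi_\rho$ is

$$O\big(\rho^{-a}(1+|x|/\rho)^{2-N-m}\big)\ \text{ for }|x|\le1,\qquad O\big(\rho^{N-2-a+m}G\big)\ \text{ for }|x|\ge1.$$

Consequently $\Phi_\rho$ is bounded in $L^{N/a}$, and $\Phi_\rho=(\gamma+o(1))G$ uniformly for $|x|\ge\sqrt\rho$. Also $\rho^a\Phi_\rho(\rho\,\cdot)\to\Gamma*h$ locally uniformly. For $N=2$ these statements use $\int h=0$ to cancel the term $\log\rho$.

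Fix $\gamma$ small. For small $\rho$, the map

$$w\mapsto G*\big(1_{\{|x|>\sqrt\rho\}}(\Phi_\rho-w)^{p-1}\big)$$

is a contraction of $\{0\le w\le\gamma G/2\}$ in the norm $\|w/G\|_\infty$. If $w$ is its fixed point, then $u=\Phi_\rho-w\in H^1$ solves

$$-\Delta u+u=f_\rho-1_{\{|x|>\sqrt\rho\}}u^{p-1}.$$

On $\operatorname{supp}f_\rho$ we have $w=o(\rho^{-a})$. Hence $uf_\rho\ge0$ and $|u|\ge c\rho^{-a}$ there, and $u$ changes sign.

Define $Q=f_\rho/(|u|^{p-2}u)$ on $\operatorname{supp}f_\rho$, $Q=-1$ for $|x|>\sqrt\rho$, and $Q=0$ elsewhere. Since $a(p-1)=a+2$, these weights are uniformly bounded, so (H) holds. The solutions $u$ are bounded in $L^{N/a}$, while $u\ge\gamma G/4$ for $|x|>\sqrt\rho$. They do not concentrate. ∎

### Proof of Theorem 2

We need the following special case of Véron's theory of isolated singularities [14]:

$$\Delta v=v^{p-1}\text{ in }\mathbb R^N\setminus\{0\},\quad 0<c\le|x|^av\le C\quad\Longrightarrow\quad v=\ell|x|^{-a}.\tag{8}$$

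Indeed, the class of such $v$ is compact and invariant under $v\mapsto s^av(s\,\cdot)$. So the supremum $M$ of $|x|^av$ over the class is attained by some $v$ at a point with $|x|=1$. There $M^{p-1}=\Delta v\le M\ell^{p-2}$, whence $M\le\ell$. The infimum is treated in the same way.

Choose a subsequence and a set $S$ such that $\max_{\overline B_R(x_j)}u_n$ tends to infinity for $j\in S$ and is bounded otherwise. By Section 2, $S\ne\emptyset$. By (5), $u_n$ converges away from $\{x_j\}_{j\in S}$ to a solution $w$ of the limit equation. Testing (1) with $\chi^2u_n$, where $\chi$ cuts off the singular points, bounds $\|\chi u_n\|$. This gives the boundary condition.

By (7) and (4), $c\le|x-x_j|^aw\le C$ near $x_j$ for $j\in S$. Applying (8) to limits of $s^aw(x_j+s\,\cdot)$ as $s\to0$ gives $|x-x_j|^aw\to\ell$.

If $\tilde w$ is another solution and $t>1$, then $t\tilde w$ is a supersolution and $(w-t\tilde w)^+\in H^1_0(\Omega)$ vanishes near the singular points. Testing with this function gives $w\le t\tilde w$. Let $t\downarrow1$ and exchange $w$ and $\tilde w$. ∎

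## 4. Profiles

If $D$ is bounded, (4) and gradient estimates show that every profile satisfies

$$U+|y||\nabla U|=O(|y|^{-a})\quad\text{as }|y|\to\infty.\tag{9}$$

We call $U$ *nondegenerate* if

$$-\Delta Z=(p-1)PU^{p-2}Z\tag{10}$$

has no nonzero solution tending to $0$ at infinity. Existence of profiles will follow from Section 5.

The next lemma uses moving planes. See [7] for related Liouville theorems.

**Lemma 7.** If $D=B_1$, every profile is radial. If $D$ is a half-space or $\mathbb R^N$, there is no profile.

*Proof.* For $D=\mathbb R^N$ this is the Gidas–Spruck theorem [11], which is elementary when $N\le2$.

Let $D=B_1$ and $\tau_0=0$, or let $D=\{y_1<1\}$ and $\tau_0=-\infty$. Fix $K$, and let $\mathcal F$ be the set of solutions of (3) with $0\le v\le K$. It is compact in $C^1_{\rm loc}$.

For $\tau>\tau_0$, let $y^\tau$ be the reflection of $y$ in $\{y_1=\tau\}$. In $\Sigma_\tau=\{y_1>\tau\}$ put $w(y)=v(y)-v(y^\tau)$. Since $P(y)\le P(y^\tau)$ there,

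$$-\Delta w\le P(y)\big(v(y)^{p-1}-v(y^\tau)^{p-1}\big).\tag{11}$$

Call $\tau$ *bad* if $w>0$ somewhere in $\Sigma_\tau$ for some $v\in\mathcal F$. This is an open condition.

Let $\tau$ be bad, and put $g=2-e^{\tau-y_1}$ and $h=w/g$. The supremum of $h$ over $\mathcal F\times\Sigma_\tau$ is attained. This follows from (4), compactness and, in the half-space case, translation invariance along $\partial D$. Where $h>0$, (11) gives

$$\Delta h+2\frac{g'}g\partial_1h\ge\Big(\tfrac12e^{\tau-y_1}-(p-1)\kappa1_Dv^{p-2}\Big)h.$$

By the strong maximum principle, a maximizing pair $(v,y)$ therefore satisfies

$$y\in\overline D,\qquad(p-1)\kappa v(y)^{p-2}\ge\tfrac12e^{\tau-1}.\tag{12}$$

In particular $\tau<1$.

Suppose bad values exist, and let $\tau_*$ be their supremum, which is not bad. Take maximizing pairs for bad $\tau_n\uparrow\tau_*$. After translations along $\partial D$ in the half-space case, they converge to a pair $(v,y)$, and $v>0$ by (12). The limit satisfies $w\le0$ in $\Sigma_{\tau_*}$, $w(y)=0$ and $\nabla w(y)=0$, with $y\in\overline\Sigma_{\tau_*}$. By (11), the strong maximum principle and Hopf's lemma, $w\equiv0$. Then $P$ is symmetric about $\{y_1=\tau_*\}$, which is false.

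So no value is bad. For the ball this holds in every direction and gives radial symmetry. For the half-space, a profile $v$ would be nonincreasing in $y_1$. Then $\lim_{t\to\infty}v(\cdot-te_1)$ would be a profile for $D=\mathbb R^N$, which is impossible. ∎

**Lemma 8.** For $D=B_1$ there is at most one profile, and it is nondegenerate.

*Proof. Uniqueness.* Let $W$ be the radial solution of $-\Delta W=W^{p-1}$ with $W(0)=1$. Let $U_1,U_2$ be profiles for $\kappa_1\le\kappa_2$. Write

$$\kappa_i^{a/2}U_i(r)=s_i^aW_i(s_ir),\qquad W_i(0)=1.$$

Then $W_i=W$ on $[0,s_i]$, and $\Delta W_i=\kappa_i^{-1}W_i^{p-1}$ beyond $s_i$.

Suppose $s_1<s_2$. The difference $d=W_1-W_2$ vanishes on $[0,s_1]$. It satisfies $\Delta d>0$ on $(s_1,s_2)$, and also beyond $s_2$ as long as $d>0$. So $d$ is positive and increasing on $(s_1,\infty)$, contradicting $d\to0$. Thus

$$\kappa_1\le\kappa_2\ \Longrightarrow\ s_1\ge s_2.\tag{13}$$

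Taking $\kappa_1=\kappa_2$ gives uniqueness.

*Nondegeneracy.* The function $r^{N-1}U'$ decreases on $(0,1)$ and increases on $(1,\infty)$. Since $U\to0$, it follows that $\varphi=-U'>0$ for $r>0$. The equation gives

$$\varphi'(1-)-\varphi'(1+)=(1+\kappa)U(1)^{p-1}>0.\tag{14}$$

Let $Z\to0$ solve (10), and let $z\in C^1[0,\infty)$ be one of its coefficients in spherical harmonics. For $N=1$, take the even and odd parts.

For the radial coefficient, use $Z_0=aU+rU'$. It is continuous, solves (10) for $r\ne1$, tends to $0$, and has $Z_0(0)>0$. Hence $z=cZ_0$ on $[0,1]$. By the maximum principle, $z=cZ_0$ also on $[1,\infty)$. By (14), $Z_0$ is not $C^1$, so $c=0$.

Any other coefficient satisfies $z(0)=0$ and

$$-z''-\frac{N-1}rz'+\frac\nu{r^2}z=(p-1)PU^{p-2}z,\qquad\nu\ge N-1.$$

For $r\neq1$, $\varphi$ solves this equation with $\nu=N-1$. If $z(1)=0$, the maximum principle gives $z=0$ for $r\geq 1$, and so $z\equiv0$.

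Otherwise normalize $z(1)=\varphi(1)$. The maximum principle gives $z\le\varphi$ for $r\ge1$, so $z'(1)\le\varphi'(1+)$. On $(0,1)$ the quotient $h=z/\varphi$ is bounded, and

$$\big[r^{N-1}(z'\varphi-z\varphi')h\big]'=r^{N-1}\varphi^2h'^2+(\nu-N+1)r^{N-3}z^2\ge0.$$

The bracket vanishes at $0$, so $z'(1)\ge\varphi'(1-)$. This contradicts (14). ∎

**Lemma 9.** For any bounded $C^1$ set $D$ and any $\kappa>0$, the conclusion of Lemma 8 holds when $p$ is close to $2$.

*Proof.* Let $p_n\downarrow2$, and let $U_n$ be profiles. Their maxima $M_n$ are attained in $\overline D$. Put $\Lambda_n=M_n^{p_n-2}$ and $v_n=U_n/M_n$, so that $-\Delta v_n=\Lambda_nPv_n^{p_n-1}$.

Rescale lengths by $\Lambda_n^{-1/2}$ about a maximum point. If $\Lambda_n\to0$, the limit solves $\Delta v=v$ and has a positive maximum, which is impossible. If $\Lambda_n\to\infty$, the limit is positive and solves $-\Delta v=\kappa v$ in a half-space. This is impossible because large balls have first eigenvalue below $\kappa$.

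So $\Lambda_n\to\Lambda\in(0,\infty)$ and $v_n\to\phi>0$, where $-\Delta\phi=\Lambda P\phi$ and $\max\phi=1$. Outside $\overline D$ we have $\Delta v_n\ge\frac\Lambda2v_n^{1+2/N}$ for large $n$. Then (4), with this exponent, gives $v_n\le C(1+|y|)^{-N}$. Hence $\phi\in H^1$ and

$$\Lambda\int P\phi^2=\int|\nabla\phi|^2>0.$$

The pair $(\Lambda,\phi)$ is unique. To see this, use Picone's inequality $\int(|\nabla f|^2-\Lambda Pf^2)\ge\int\phi^2|\nabla(f/\phi)|^2$ with $f=\tilde\phi$ from another pair, and then exchange the pairs.

Suppose $\tilde U_n\ne U_n$ are also profiles, and put $w_n=\log(\tilde U_n/U_n)$. For $t\ge1$, $tU_n$ and $t\tilde U_n$ are supersolutions outside $D$. So $|w_n|$ attains its supremum in $\overline D$. Moreover

$$-\operatorname{div}(v_n\tilde v_n\nabla w_n)=(p_n-2)Pv_n\tilde v_nc_nw_n,\tag{15}$$

where $c_n$ lies between $U_n^{p_n-2}$ and $\tilde U_n^{p_n-2}$. Thus $c_n$ is bounded and tends to $\Lambda$ pointwise.

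The functions $w_n/\|w_n\|_\infty$ converge locally uniformly to a solution of $\operatorname{div}(\phi^2\nabla w)=0$ whose modulus attains its maximum $1$. Hence $w\equiv\pm1$. By (9), integrating (15) gives $\int Pv_n\tilde v_nc_nw_n=0$. Dividing by $\|w_n\|_\infty$ and using dominated convergence yields $\int P\phi^2=0$, a contradiction.

If instead $Z_n\ne0$ is a decaying solution of (10), put $\tilde U_n=U_n$ and $w_n=Z_n/U_n$. Then (15) holds again. Also $|w_n|$ attains its supremum in $\overline D$, since $U_n$ is a supersolution of (10) outside $D$. The same contradiction follows. ∎

## 5. Classification

### Proof of Theorem 3, part 1

Suppose that $\varepsilon\to0$ and $A=\max_{\overline B_R(x_j)}u\to\infty$. Since $u$ is subharmonic outside the cores, (5) shows that the maximum is attained at a point $\xi$ of the closed core. With $\rho=A^{-1/a}$, the functions $A^{-1}u(\xi+\rho\,\cdot)$ converge to a bounded $v\ge0$ with $v(0)=1$.

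If $\varepsilon_j/\rho\to0$, then $\Delta v=v^{p-1}$ in $\mathbb R^N$, contradicting (4). If $\varepsilon_j/\rho\to\infty$, then $v$ is a profile for a half-space or for $\mathbb R^N$, contradicting Lemma 7. This proves the dichotomy.

The set $S$ is nonempty because $\|u\|_\infty\to\infty$. For $j\in S$, the functions $u^{(j)}$ are locally uniformly bounded by $C$, and $\max_{\overline D_j}u^{(j)}\ge C^{-1}$. So their limits are profiles. ∎

### Proof of part 2

Let $X_j=C(\overline D_j)$ and $X=\prod_jX_j$. For $v\in X$, let $u\ge0$ be the unique $H^1_0(\Omega)$ solution of the monotone problem

$$-\Delta u+Vu+Q_\varepsilon^-|u|^{p-2}u=f.$$

Here $Q_\varepsilon^-=\max\{-Q_\varepsilon,0\}$, $f(x_j+\varepsilon_jy)=\kappa_j\varepsilon_j^{-a-2}v_j^+(y)^{p-1}$ for $y\in D_j$, and $f=0$ off the cores. Put $T_\varepsilon v=(u^{(j)}|_{\overline D_j})_j$. This map is continuous and compact, and its nonzero fixed points give positive solutions of (2).

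*The limit map.* Choose a smooth $\zeta\ge1$, constant near infinity, with $-\Delta\zeta\ge1$ on $D_j$. For $v$ in a bounded set and $K$ large, $K\zeta$ is a supersolution of the equation for $u^{(j)}$ in $B_{R/\varepsilon_j}$. By (4) it dominates $u^{(j)}$ on the boundary. Hence $u^{(j)}\le K\zeta$, uniformly in $\varepsilon$.

Suppose $\varepsilon\to0$, $v$ stays bounded, and $(v_j^+)^{p-1}\to g$ weak-$*$ in $L^\infty$. Then $u^{(j)}$ converges locally uniformly to a nonnegative solution of

$$-\Delta w+1_{\mathbb R^N\setminus D_j}w^{p-1}=\kappa_j1_{D_j}g.$$

This solution is unique, by (4) and the maximum principle. For $g=(v_j^+)^{p-1}$, write $T_jv_j=w|_{\overline D_j}$. The same compactness argument shows that $T_j$ is continuous and compact, and that $T_\varepsilon\to\prod_jT_j$ uniformly on bounded sets.

*Degree on small balls.* If $0\ne v=tT_jv$ with $t\in[0,1]$, then $w>0$ solves (3) with $\kappa$ replaced by $t^{p-1}\kappa_j$. Also $\max w=\|T_jv\|$, which tends to $0$ as $v\to0$. If such $v$ accumulated at $0$, rescaling as in part 1 would shrink the core to a point and contradict (4). Hence $I-T_j$ has Leray–Schauder degree $1$ on $\mathcal B_j=\{\|v\|<\delta\}$ for all small $\delta$.

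*Degree on large balls.* If $v=T_j(v+t)$ with $t\ge0$, then $-\Delta w=\kappa_j(w+t)^{p-1}$ in $D_j$. Choose $t_0$ such that $\kappa_jt_0^{p-2}$ exceeds the first Dirichlet eigenvalue of a ball in $D_j$. Testing with the eigenfunction shows that there is no solution for $t=t_0$. For $0\le t\le t_0$ the solutions are uniformly bounded, by rescaling and Lemma 7. So the degree on large balls is $0$, and the degree on $\mathcal A_j=\{\delta<\|v\|<M\}$ is $-1$ for large $M$.

By the product formula, $I-\prod_jT_j$ has degree $(-1)^{|S|}$ on $\prod_{j\in S}\mathcal A_j\times\prod_{j\notin S}\mathcal B_j$. So does $I-T_\varepsilon$ for small $\varepsilon$. If $\delta<C^{-1}$ and $\varepsilon$ is small, the resulting solution has type $S$ by part 1. ∎

### Proof of part 3

By parts 1 and 2 and Lemmas 8 and 9, each core has exactly one profile $U_j$, and it is nondegenerate.

Suppose uniqueness within a type, or nondegeneracy, fails along a sequence $\varepsilon\to0$. Then there are positive solutions $u,\tilde u$ of one type $S$, possibly equal, and $z\in H^1_0(\Omega)$ with $\|z\|_\infty=1$, such that

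$$-\Delta z+Vz=Q_\varepsilon cz,\qquad c=(p-1)\int_0^1(tu+(1-t)\tilde u)^{p-2}dt.$$

By the maximum principle, $|z|$ attains the value $1$ in a closed core.

Let $j\in S$. Then $z(x_j+\varepsilon_j\,\cdot)$ converges to a bounded solution $Z$ of (10) with $U=U_j$. We claim that $Z\to0$ at infinity.

- For $N\ge3$, the maximum principle gives $|z|\le C\sum_i(\varepsilon_i/|x-x_i|)^{N-2}$. Hence $|Z|\le C|y|^{2-N}$.
- For $N\le2$, Lemma 6 with $b=a$ and $r'\to\infty$ gives $U_j^{p-2}\ge c'|y|^{-2}$ for large $|y|$. So $|y|^{\pm\gamma}$ are supersolutions of (10) there for small $\gamma>0$. Hence $|Z|\le C|y|^{-\gamma}+t|y|^\gamma$ for every $t>0$.

By nondegeneracy, $Z=0$. Thus the maximum $m$ of $|z|$ over the cores indexed by $S$ tends to $0$.

On $B_R(x_j)$ with $j\notin S$, the coefficient $c$ is bounded. Testing the equation with $(|z|-m)^+\operatorname{sgn}z$ gives

$$\|(|z|-m)^+\|^2\le C\sum_{j\notin S}\varepsilon_j^N\to0.$$

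So $z\to0$ in $L^2(B_R(x_j))$ for $j\notin S$, and then uniformly near $x_j$ by elliptic estimates. Hence $z\to0$ uniformly on all cores, a contradiction. ∎

### Proof of Theorem 1, part 4

Let $x_1=0$. Theorem 3 and (4) give $u\le C|x|^{-a}$ in $B_R$.

If $a>N-2$, then $u$ is bounded in $L^q$ for $q<N/a$, while (7) bounds it below on a fixed annulus. So it does not concentrate.

If $a\le N-2$, choose $b>N-2$ with $bq<N$. Since $|x|^2u^{p-2}$ is bounded, Harnack's inequality gives $\min_{|x'|=|x|}u(x')\ge cu(x)$. Apply Lemma 6 with $r=|x|$, $t=c'u(x)$ and $r'=3r_0$, where $c'$ and $r_0$ are small and fixed. We obtain

$$u(x)\le C|x|^{-b}\min_{r_0\le|x'|\le2r_0}u(x')\qquad(0<|x|<r_0).$$

Hence $\|u\|_{L^q(B_{r_0})}\le C\|u\|_{L^q(\Omega_{r_0})}$. ∎

## 6. Dynamics

Let $\Omega=\mathbb R^N$ and let $u>0$ solve (2). Put

$$L_-=-\Delta+V-Q_\varepsilon u^{p-2},\qquad L_+=-\Delta+V-(p-1)Q_\varepsilon u^{p-2},$$

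and $Y=\{f\in H^1(\mathbb R^N;\mathbb R):\int fu=0\}$.

The following criterion is of Vakhitov–Kolokolov and Grillakis–Shatah–Strauss type [12]. We give a proof because $Q_\varepsilon$ is discontinuous and the Morse index is arbitrary.

**Lemma 10.** If $\langle L_+f,f\rangle>0$ on $Y\setminus\{0\}$, then $u$ is stable. If $\langle L_+f,f\rangle<0$ for some $f\in Y$, then $u$ is unstable.

*Proof.* Both quadratic forms are compact perturbations of $\|\cdot\|^2$. Since $L_-u=0$ and $u>0$, $L_-$ is coercive on $Y$. Near the orbit of $u$, write

$$\psi=e^{i\theta}\big((1+\alpha)u+f+ig\big),\qquad f,g\in Y,\qquad d=\|f\|+\|g\|.$$

The conserved energy $J(\psi)=\frac12\|\psi\|^2-\frac1p\int Q_\varepsilon|\psi|^p$ is $C^2$, with $J'(u)=0$ and $J''(u)=L_+\oplus L_-$.

In the first case $L_+$ is coercive on $Y$. For large $K$, the conserved quantity $J(\psi)-J(u)+K(\|\psi\|_2^2-\|u\|_2^2)^2$ is then at least $c(\alpha^2+d^2)$ near the orbit. This proves stability.

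In the second case, give $Y$ the inner product $(f,\tilde f)_*=\int fL_-^{-1}\tilde f$, where $L_-^{-1}$ takes values in $Y$. Since $\|f\|_2^2\le C\|f\|_*\|f\|$, the form of $L_+$ is closed and bounded below in the completion. It is also coercive on a subspace of finite codimension. So its nonpositive spectrum consists of finitely many eigenvalues $-\lambda_i^2$, with $\lambda_1>0$. Let $e_i\in Y$ be corresponding $*$-orthonormal eigenvectors. Then $L_+$ is coercive on their $*$-orthogonal complement in $Y$.

Put $h_i=L_-^{-1}e_i$, so that $L_+e_i+\lambda_i^2h_i\in\mathbb Ru$. The linearized flow $f_t=L_-g$, $g_t=-L_+f$ has the eigenvalue $\lambda_1$, with eigenvector $(e_1,-L_+e_1/\lambda_1)$.

Now consider solutions with $\|\psi\|_2=\|u\|_2$ and $J(\psi)\le J(u)$. Then $\alpha=O(d^2)$. Put $\xi_i=\int fh_i$, $\eta_i=\int ge_i$ and $\mathbf x=(\xi,\eta)$. Expanding $J$ gives $d\le C|\mathbf x|$ near the orbit. In $H^{-1}$, the equation reads

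$$-\dot\theta\big((1+\alpha)u+f\big)-\dot g=L_+f+o(d),\qquad-\dot\theta g+\dot\alpha u+\dot f=L_-g+o(d).$$

Pairing the first equation with $u$ gives $\dot\theta=O(d)$. Pairing it with $e_i$, and the second with $h_i$, gives

$$\dot\xi_i=\eta_i+o(|\mathbf x|),\qquad\dot\eta_i=\lambda_i^2\xi_i+o(|\mathbf x|).$$

Let $\mathcal M$ be the matrix of the linear part. Split $\mathbf x=\mathbf x_++\mathbf x_0$ according to its positive and nonpositive eigenvalues. For a suitable inner product and some $\delta>0$,

$$\langle\mathcal M\mathbf x_+,\mathbf x_+\rangle\ge2\delta|\mathbf x_+|^2,\qquad\langle\mathcal M\mathbf x_0,\mathbf x_0\rangle\le\delta|\mathbf x_0|^2.$$

Thus $F=|\mathbf x_+|^2-|\mathbf x_0|^2$ satisfies $\dot F\ge3\delta F$ in a fixed neighbourhood of the orbit.

Take initial data $f=se_1$, $g=s\beta\lambda_1h_1$, with $\alpha$ fixed by the mass. For $\beta<1$ close to $1$ we have $F(0)>0$. Also $J(\psi)-J(u)=\frac12s^2\lambda_1^2(\beta^2-1)+o(s^2)<0$ for small $s>0$. So $F$ grows exponentially until $\psi$ leaves the neighbourhood, however small $s$ is. ∎

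### Proof of Theorem 4, parts 1 and 2

It suffices to argue along a sequence $\varepsilon\to0$ with fixed type $S$. Let $j\in S$ and $u^{(j)}\to U$. Put

$$\mathcal Q(\phi)=\int\big(|\nabla\phi|^2-(p-1)PU^{p-2}\phi^2\big).$$

On compactly supported functions, $\mathcal Q$ is the limit of the rescaled forms of $L_+$. For a cutoff $\chi$, equation (3) gives

$$\mathcal Q(\chi U)=\int U^2|\nabla\chi|^2-(p-2)\int\nabla U\cdot\nabla(\chi^2U).$$

As $\chi$ is dilated, this tends to $-(p-2)\int|\nabla U|^2$, by (9) and $2a+2>N$. So $\mathcal Q(\phi_0)<0$ for some compactly supported $\phi_0$.

If $|S|\ge2$, we obtain two negative directions of $L_+$ with disjoint supports. A nonzero combination of them lies in $Y$, and Lemma 10 proves part 1.

Under the hypotheses of part 2, we have

$$U\ge c|y|^{-(N+2)/2}\quad\text{for large }|y|.\tag{16}$$

For $N\le5$ this is Lemma 6 with $b=(N+2)/2$, since $p\ge p_*$ means $a\le b$. For $N=6$, compare $U$ with $c(|y|^{-4}+|y|^{6-4p})$. This is a subsolution for large $|y|$ and small $c$, because $4p-6>4$.

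Fix $L_0$ with $D_j\cup\operatorname{supp}\phi_0\subset B_{L_0}$. Let $\chi_L\ge0$ be a cutoff supported in $\{L_0<|y|<2L\}$, equal to $1$ on $\{2L_0<|y|<L\}$, with $|\nabla\chi_L|\le C/|y|$. Put $\phi_L=|y|^{-(N-2)/2}\chi_L$. By (9) and (16), for large $L$,

$$\mathcal Q(\phi_L)\le C\log L,\qquad\int\phi_LU\ge c\log L.$$

Hence $t=\int\phi_0U\big/\int\phi_LU=O(1/\log L)$, and

$$\mathcal Q(\phi_0-t\phi_L)\le\mathcal Q(\phi_0)+C/\log L<0$$

for large $L$. Fix such an $L$. Replacing $U$ by $u^{(j)}$ in the definition of $t$ and scaling back gives a negative direction in $Y$ for small $\varepsilon$. ∎

### Proof of Theorem 4, part 3

Use the notation of Lemma 8. On $B=B_1$, the normalized profile $\hat U_\kappa=\kappa^{a/2}U$ equals $s^aW(sr)$. Here $s$ lies below the first zero $s_0$ of $W$, which is finite because $p<2^*$. By (13), $s$ increases as $\kappa\downarrow0$.

For $r>1$ we have $|\hat U_\kappa'|\le|\hat U_\kappa'(1)|\le C$, and $\hat U_\kappa(r)\to0$ by (4). Hence $\hat U_\kappa(1)\to0$ and $s\uparrow s_0$. So $\hat U_\kappa\to U_0$ in $C^1(\overline B)$, where $U_0$ is the positive Dirichlet solution of $-\Delta U_0=U_0^{p-1}$ in $B$.

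Suppose the assertion fails. Then we can choose $\kappa_n\to0$, and then $\varepsilon_n$ so small, that the solutions are not stable and $v_n=\kappa_n^{a/2}u^{(1)}$ satisfies

$$v_n\to U_0\text{ uniformly in }\overline B,\qquad\min_{\partial B}\frac{-\partial_rv_n}{v_n}\to\infty.$$

Let $\hat V_n\ge0$ be the rescaled potential. By Lemma 10 there are $\phi_n$ with $\int\phi_nv_n=0$, $\int_B\phi_n^2=1$, and

$$\int\big(|\nabla\phi_n|^2+\hat V_n\phi_n^2\big)+\frac{p-1}{\kappa_n}\int_{B^c}v_n^{p-2}\phi_n^2\le(p-1)\int_Bv_n^{p-2}\phi_n^2\le C.\tag{17}$$

Picone's inequality for $v_n$ in $B^c$, together with (17), gives $\int_{\partial B}(-\partial_rv_n/v_n)\phi_n^2\le C$. So $\phi_n\rightharpoonup\phi$ in $H^1(B)$, where $0\ne\phi\in H^1_0(B)$ and

$$\langle\mathcal L\phi,\phi\rangle\le0,\qquad\mathcal L=-\Delta-(p-1)U_0^{p-2}.$$

We claim that $\int_B\phi U_0=0$. If $p<p_*$, then $a(4-p)>N$. The maximum principle and (4) give $v_n\le C|y|^{-a}$ in $B^c$. By (17),

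$$\Big|\int_{B^c}\phi_nv_n\Big|^2\le C\kappa_n\int_{B^c}v_n^{4-p}\to0.$$

If $N\ge7$, then $v_n\le o(1)|y|^{2-N}$ in $B^c$, and Hardy's inequality gives $|\int_{B^c}\phi_nv_n|^2\le C\int_{B^c}|y|^2v_n^2\to0$. This proves the claim.

It is classical that $U_0$ is the least-energy solution in the ball and is nondegenerate (see [6]). So the second Dirichlet eigenvalue of $\mathcal L$ is positive. Let $z=\mathcal L^{-1}U_0$, which is radial. We show that $\int zU_0<0$; compare [13].

Green's formula with $aU_0+rU_0'$, which is annihilated by $\mathcal L$, gives

$$\Big(a-\frac N2\Big)\int_BU_0^2=-|\partial B|\,U_0'(1)z'(1).$$

Since $a>N/2$, we get $z'(1)>0$, so $z<0$ just inside $\partial B$. The restriction of $z$ to any component of $\{z<0\}$ is a negative direction of $\mathcal L$, so there is only one component. Hence, for some $r_1\in[0,1)$, $z\ge0$ for $r<r_1$ and $z<0$ for $r_1<r<1$. As $U_0$ is decreasing and $\mathcal LU_0=-(p-2)U_0^{p-1}$,

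$$U_0(r_1)^{p-2}\int_BzU_0\le\int_BzU_0^{p-1}=-\frac1{p-2}\int_BU_0^2<0.$$

Thus $\langle\mathcal Lz,z\rangle<0$, $\langle\mathcal Lz,\phi\rangle=0$ and $\langle\mathcal L\phi,\phi\rangle\le0$. So $\mathcal L\le0$ on a two-dimensional space, a contradiction. ∎

### Proof of Corollary 5

Theorems 2–4 give everything except the formula for $\int u_S^2$. Here $a=\ell=1$.

For $j\in S$, Theorem 3, (4) and (7) show that $u_S$ is comparable to $(\varepsilon_j+|x-x_j|)^{-1}$ near $x_j$. By (8), $s\,u_S(x_j+sy)\to|y|^{-1}$ locally uniformly in $y\ne0$ whenever $s\to0$ and $\varepsilon_j/s\to0$. So, for large $L$ and small $\varepsilon$, $|x-x_j|u_S$ is uniformly close to $1$ on $\{L\varepsilon_j<|x-x_j|<1/L\}$. For fixed $L$, the complement of these annuli contributes $O(1)$ to $\int u_S^2$. Integrating over the annuli gives the formula. ∎

## References

1. N. Ackermann, A. Szulkin, *A concentration phenomenon for semilinear elliptic equations*, Arch. Ration. Mech. Anal. 207 (2013), 1075–1089.
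2. D. Bonheure, J. M. Gomes, P. Habets, *Multiple positive solutions of superlinear elliptic problems with sign-changing weight*, J. Differential Equations 214 (2005).
3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, 2003.
4. M. Clapp, V. Hernández-Santamaría, A. Saldaña, *Positive and nodal limiting profiles for a semilinear elliptic equation with a shrinking region of attraction*, Nonlinear Anal. 251 (2025), 113680.
5. M. Clapp, C. Morales-Encinos, A. Saldaña, M. Soares, *On the asymptotically linear problem for an elliptic equation with an indefinite nonlinearity*, arXiv:2511.05679.
6. L. Damascelli, M. Grossi, F. Pacella, *Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).
7. Y. Du, S. Li, *Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations*, Adv. Differential Equations 10 (2005).
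8. X.-D. Fang, Z.-Q. Wang, *Limiting profile of solutions for Schrödinger equations with shrinking self-focusing core*, Calc. Var. Partial Differential Equations 59 (2020).
9. G. Feltrin, F. Zanolin, *Multiple positive solutions for a superlinear problem: a topological approach*, J. Differential Equations 259 (2015).
10. N. Fukaya, M. Hayashi, *Instability theory of stationary solutions for nonlinear Schrödinger equations*, arXiv:2610.39830.
11. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981).
12. M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry I, II*, J. Funct. Anal. 74 (1987) and 94 (1990).
13. B. Noris, H. Tavares, G. Verzini, *Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains*, Anal. PDE 7 (2014).
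14. L. Véron, *Singular solutions of some nonlinear elliptic equations*, Nonlinear Anal. 5 (1981).
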